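\RequirePackage{amsmath}
\documentclass[runningheads]{llncs}
\usepackage{amssymb}
\usepackage{tikz}
\usepackage[T1]{fontenc}

\begin{document}
\title{Quadratically Extendable Subsets:\\A Short Proof by Counting Laps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Quadratically Extendable Subsets}
\institute{}
\maketitle

\begin{abstract}
Kisielewicz and Szyku{\l}a found a series of strongly connected synchronizing
automata with $n=2m-1$ states in which one subset cannot be extended in fewer
than $n^2/4+O(n)$ letters, while this many letters suffice for every non-empty
proper subset. Their paper proves half of the lower bound and outlines a long
argument for the full one. We give a short and complete proof of the full
theorem. It follows the path of a single state and counts its laps of length
$m-1$ and of length $m$.

The same count gives the exact length of the shortest extending words for the
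subset in question: $m^2-m+2$ for odd $m$, and $m^2-3m/2+4$ for even $m$.
Hence the greedy words of Kisielewicz and Szyku{\l}a are optimal, which they
left open.
\end{abstract}

\section{Introduction}

An \emph{automaton} consists of a set $Q$ of $n$ \emph{states} and a finite
\emph{alphabet} whose letters act as maps from $Q$ to $Q$. Words act from left
to right. For $S\subseteq Q$ and a word $w$, we write $Sw$ for the image of $S$
and $Sw^{-1}=\{q\in Q\mid qw\in S\}$ for its preimage. The length of $w$ is
$|w|$, and the number of letters $a$ in it is $|w|_a$. The word $w$
\emph{extends} $S$ if $|Sw^{-1}|>|S|$. It is a \emph{reset word} if $|Qw|=1$,
and an automaton with a reset word is \emph{synchronizing}.

According to the \v{C}ern\'y conjecture, $(n-1)^2$ letters are always enough to
reset a synchronizing automaton; see \cite{Cerny} for the extremal series and
\cite{SzykulaSurvey,Volkov} for surveys. The \emph{extension method} builds a
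reset word by extending a singleton again and again until $Q$ is reached. It
gives a quadratic bound whenever the extending words have linear length, as
they do in Eulerian automata~\cite{Kari}. Berlinkov~\cite{Berlinkov} showed
that $2n-3$ letters may be needed. Kisielewicz and Szyku{\l}a~\cite{KS} then
ruled out every linear bound by means of a series $\mathcal{A}_{2m-1}$ of
strongly connected synchronizing automata. This series reappears in recent
work on short extending words~\cite{Miccinesi}.

The main theorem on the series \cite[Theorem~2]{KS} says that a certain subset
$Q_U$ requires $m^2+O(m)$ letters, and that no non-empty proper subset requires
more than $m^2+O(m)$. A complete proof is given there only for the lower bound
$m^2/2+O(m)$ \cite[Theorem~1]{KS}. For the full bound the authors compare a
greedy strategy with all its competitors, and they omit that argument because
of its length.

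In Section~\ref{sec:main} we prove the full theorem without comparing
strategies. A word extending $Q_U$ must bring $k\approx m/2$ states together,
and the path of each of them splits into short and long laps. Some path has at
least $k-1$ short laps, by a congruence modulo $m$. Every path has at least
$k-1$ long laps, because each merging of states takes place in a long lap of
its own. Thus one path has about $m$ laps of about $m$ letters each. In
Section~\ref{sec:exact} we read the same count modulo $m-1$ and obtain the
exact length.

Several ingredients come from earlier work. Lemma~\ref{lem:gap} is a forward
version of \cite[Lemma~1]{KS}. The word $ba^mb$ and the greedy strategy are
also from \cite{KS}. Writing the length of a path as a combination of two cycle
lengths is the classical argument for Wielandt's digraph, used for reset words
in \cite{AGV,GP}, and tokens on states are used for lower bounds in~\cite{AVZ}.
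Our contribution is to charge the merges and the congruence to disjoint laps of
one path, so that the two estimates add up. The proofs rely on no cited result.

\section{A Short Proof of the Bound $m^2+O(m)$}\label{sec:main}

Fix $m\ge3$. The automaton $\mathcal{A}_{2m-1}$ (Figure~\ref{fig:A}) has the
\emph{lower} states $Q_D=\{0,1,\ldots,m-1\}$ and the \emph{upper} states
$Q_U=\{0',1',\ldots,(m-2)'\}$. Its letters $a$ and $b$ act by
\begin{gather*}
a\colon\quad 0\to1\to\cdots\to m-1\to0,\qquad 0'\to1'\to\cdots\to(m-2)'\to0',\\
b\colon\quad 0\to0',\quad 0'\to0,\qquad i\to i\ \text{ and }\ i'\to i\quad
\text{for } i\ne0.
\end{gather*}
In the notation of \cite{KS}, $0=q_m$ and $0'=q_{2m-1}$, while $i=q_i$ and
$i'=q_{m+i}$ for $i\neq0$. The two cycles of $a$ are joined in both directions,
so the automaton is strongly connected.

\begin{figure}[t]
\centering
\begin{tikzpicture}[->,>=stealth,auto,scale=0.9,transform shape,
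  st/.style={circle,draw,minimum size=12mm,inner sep=0pt,font=\small}]
\node[st] (u0) at (0,2) {$0'$};
\node[st] (u1) at (2,2) {$1'$};
\node     (ud) at (4,2) {$\cdots$};
\node[st] (u2) at (6,2) {$(m{-}2)'$};
\node[st] (d0) at (0,0) {$0$};
\node[st] (d1) at (2,0) {$1$};
\node     (dd) at (4,0) {$\cdots$};
\node[st] (d2) at (6,0) {$m{-}2$};
\node[st] (d3) at (8,0) {$m{-}1$};
\path (u0) edge node {$a$} (u1) (u1) edge node {$a$} (ud)
      (ud) edge node {$a$} (u2)
      (u2) edge[very thick,bend right=35] node[swap] {$a$} (u0)
      (d0) edge node {$a$} (d1) (d1) edge node {$a$} (dd)
      (dd) edge node {$a$} (d2) (d2) edge node {$a$} (d3)
      (d3) edge[bend left=60] node {$a$} (d0)
      (d0) edge[bend left=15] node {$b$} (u0)
      (u0) edge[bend left=15] node {$b$} (d0)
      (u1) edge node {$b$} (d1) (u2) edge node {$b$} (d2)
      (d1) edge[loop below,looseness=5] node {$b$} (d1)
      (d2) edge[loop below,looseness=5] node {$b$} (d2)
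      (d3) edge[loop above,looseness=5] node {$b$} (d3);
\end{tikzpicture}
\caption{$\mathcal{A}_{2m-1}$ drawn by positions. The bold edge is the
shortcut.}\label{fig:A}
\end{figure}

We say that $i$ and $i'$ have \emph{position} $i$, and we call the edge
$(m-2)'\to0'$ the \emph{shortcut}. The letter $b$ preserves positions. The
letter $a$ adds $1$ to the position modulo $m$, except along the shortcut.
Also, $Qb=Q_D\cup\{0'\}$, and $b$ permutes this set.

We start with the upper bound. It implies that $\mathcal{A}_{2m-1}$ is
synchronizing, since a singleton can be extended step by step to $Q$.

\begin{proposition}\label{pro:upper}
For each $S$ with $\emptyset\ne S\subsetneq Q$ there is an extending word of
length at most $m^2+3m+2$.
\end{proposition}
\begin{proof}
On $Q_D$, the word $e=ba^mb$ sends $0$ to $1$ and fixes the other states, so
$a$ and $e$ act there as in the \v{C}ern\'y automaton. If a set $T$ contains
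some but not all lower states, then $Ta^{-j}$ contains $1$ but not $0$ for some
$0\le j<m$. Hence $T(ea^j)^{-1}$ has one more lower state than $T$. This step
costs at most $2m+1$ letters.

Let $d=\max\{1,|S\cap Q_D|\}$. Some word of length at most $m-1$ gives a
preimage of $S$ with at least $d$ lower states: take the empty word if $S$
meets $Q_D$, and $ba^i$ with $i'\in S$ otherwise. Repeat the step until there
are at least $t=\lceil|S|/2\rceil+1$ lower states; note that $t\le m$. As
$|S|\le d+m-1$ and $d\ge1$, at most $\lceil m/2\rceil$ steps are needed.

Finally, $bab^2$ sends every state of position $i$ to the lower state
$(i+1)\bmod m$. So the preimage of our set under $bab^2$ has at least
$2t-1>|S|$ states. The total length is at most
$(m-1)+(2m+1)\lceil m/2\rceil+4\le m^2+3m+2$.
\qed
\end{proof}

For the lower bound, call a set $X\subseteq Qb$ \emph{spread} if its states
have distinct positions. Put a token on each state of a spread set, and let the
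tokens move as a word is read. \emph{At most one upper state is occupied at any
moment}: this holds at the start and after each $b$, and $a$ preserves it.
A \emph{merge} is an occurrence of a letter that reduces the number of occupied
states. Thus a merge is a letter $b$ read while $i$ and $i'$ are both occupied
for some $i\neq0$, and it reduces that number by exactly one.

\begin{lemma}\label{lem:gap}
At least $m$ letters $a$ are read before the first merge, and also between any
two merges.
\end{lemma}
\begin{proof}
The positions of the tokens stay distinct until one of them takes the shortcut.
To do so, it must go round the whole upper cycle from $0'$, which takes $m-1$
letters $a$. It is then on $0'$, so a merge requires yet another $a$.

Just before a merge the state $0'$ is empty, so just after it the state $0$ is
empty. The occupied states therefore form a spread set again, and the argument
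repeats.
\qed
\end{proof}

\begin{lemma}\label{lem:laps}
If $X$ is a spread set of $k$ states and $Xv=\{0\}$, then $|v|\ge2m(k-1)$.
\end{lemma}
\begin{proof}
The word $v$ contains exactly $k-1$ merges. Follow one token, and cut $v$ just
before each $a$ that this token reads at position $0$. If the token starts at
position $i$, then the initial piece contains $r=(-i)\bmod m$ letters $a$. As
$r<m$, this piece has no merge. Each further piece is a \emph{lap}: it begins
with $a$ and leads the token once round from position $0$ to position $0$.
There are two kinds of laps.
\begin{itemize}
\item A \emph{short} lap uses the shortcut. The token goes from $0'$ to $0'$
along the upper cycle, so the lap has the form $a^{m-1}b^j$. It has no merge,
because $b^j$ is applied to a subset of $Qb$.
\item A \emph{long} lap does not use the shortcut, so it contains $m$ letters
$a$. Only $m-1$ of them follow its first letter, so it has at most one merge by
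Lemma~\ref{lem:gap}.
\end{itemize}
Hence, if the token makes $s$ short laps and $\ell$ long laps, then
\begin{equation}\label{eq:laps}
|v|_a=r+(m-1)s+m\ell\qquad\text{and}\qquad \ell\ge k-1.
\end{equation}
In particular, $s\equiv r-|v|_a\pmod m$. The $k$ tokens have distinct values of
$r$ modulo $m$, so they have distinct values of $s$, and one of them has
$s\ge k-1$. For this token \eqref{eq:laps} gives $|v|_a\ge(2m-1)(k-1)$. The
merges add $k-1$ letters $b$.
\qed
\end{proof}

The theorem of Kisielewicz and Szyku{\l}a \cite[Theorem~2]{KS} now follows,
with explicit error terms.

\begin{theorem}\label{thm:main}
In $\mathcal{A}_{2m-1}$, every word extending $Q_U$ has length at least
\[2m\bigl(\lceil m/2\rceil-1\bigr)+2\ \ge\ m^2-2m+2,\]
and every non-empty proper subset has an extending word of length at most
$m^2+3m+2$. Both bounds are $m^2+O(m)=n^2/4+O(n)$.
\end{theorem}
\begin{proof}
The upper bound is Proposition~\ref{pro:upper}. Let $w$ be a shortest word
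extending $Q_U$. Since $a$ permutes both $Q$ and $Q_U$, the word $w$ begins and
ends with $b$. Since $Q_Ub^{-1}=\{0\}$, we have $w=bvb$, where $bv$ sends the
set $W=Q_Uw^{-1}$ to $0$. This set has at least $m$ states, and at most two
states share a position. So $Wb$ contains a spread set of $\lceil m/2\rceil$
states, and Lemma~\ref{lem:laps} applies to $v$.
\qed
\end{proof}

\section{The Exact Length}\label{sec:exact}

The two lengths below are reached in \cite{KS} by the greedy strategy. It is
left open there whether another strategy can save $O(m)$ letters. We show that
nothing can be saved.

\begin{theorem}\label{thm:exact}
The minimum length of a word extending $Q_U$ is $m^2-m+2$ if $m$ is odd, and
$m^2-3m/2+4$ if $m$ is even.
\end{theorem}
\begin{proof}
Let $k=\lceil m/2\rceil\ge2$ and $Z_i=\{0',1,\ldots,i\}$. We have
$Z_ia^{2m-1}b=Z_{i-1}$ for $2\le i<m$, and $Z_1a^mb=\{1\}$. So the word
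$g=(a^{2m-1}b)^{k-2}a^mba^{m-1}$, of length $2m(k-1)$, sends $Z_{k-1}$ to $0$.

For odd $m$, the word $bgb$ sends to $0'$ the $m$ states $0$ and $i,i'$ with
$1\le i\le k-1$. Its length $m^2-m+2$ meets the bound of
Theorem~\ref{thm:main}.

Now let $m=2k$. The word $ba^{k+1}bgb$ sends to $0'$ the $m$ states $i,i'$ with
$k-1\le i\le m-2$. Its length is $2m(k-1)+k+4=m^2-3m/2+4$. To see that this is
the minimum, take $w$ and $W$ as in the proof of Theorem~\ref{thm:main}. If
more than $k$ positions occur in $W$, then Lemma~\ref{lem:laps} gives
$|w|\ge2mk+2=m^2+2$, which is too long. Hence $W$ consists of $k$ pairs
$\{i,i'\}$, each with $i\le m-2$.

Write $w=b^jaub$ with $j\ge1$. The set $Wb^ja$ contains
$X=\{i+1\mid i\in W\cap Q_D\}$, which is a spread set of $k$ states from
$\{1,\ldots,m-1\}$, and $Xu=\{0\}$. Apply \eqref{eq:laps} to $X$ and $u$. This
time the values of $r$ lie in $\{1,\ldots,m-1\}$, so they are distinct modulo
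$m-1$. As $\ell\equiv|u|_a-r\pmod{m-1}$, the $k$ values of $\ell$ are distinct
too. All of them are at least $k-1$, so one is at least $2(k-1)$, and therefore
$|u|_a\ge1+2m(k-1)$. The first $b$ in $u$ is not a merge, because
$X\subseteq Q_D$. So $u$ has at least $k$ letters $b$, and
$|w|\ge|u|+3\ge2m(k-1)+k+4$.
\qed
\end{proof}

Our count is specific to $\mathcal{A}_{2m-1}$. It does not decide the
conjecture in \cite{KS} that $n^2/4+O(n)$ letters suffice for extension in all
strongly connected synchronizing automata.

\end{document}
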